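\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On contractible nodal lines of first eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komendarczyk proved that every closed orientable surface has a smooth metric
whose first Laplace eigenfunction vanishes exactly on one circle, and that
this circle can be made to bound a disc. We give a short proof. The metric is
flat on a cylinder and is shrunk conformally elsewhere. Wirtinger's inequality
and one standard elliptic estimate show that the first eigenfunction converges
to an explicit function, in $C^1$ on the whole surface. The argument needs no
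orientability, works in every conformal class, and shows that the first
eigenvalue is simple.
\end{abstract}

\begin{center}
\small {\bf keywords}: nodal lines, first eigenfunction, conformal metrics,
dividing curves.
\end{center}

\section{Introduction.}

\subsection{Payne's conjecture on closed surfaces.}

A membrane vibrating at a pure frequency has the shape of an eigenfunction of
the Laplacian. The points that stay at rest form the {\it nodal set} of this
eigenfunction. By Courant's theorem, the lowest mode that changes sign cuts
the membrane into two pieces, and one would like to know what the cut can look
like. For a planar membrane with fixed boundary, L.~E.~Payne \cite{Payne}
conjectured that it is never a closed curve. This holds for convex domains
\cite{Melas,Alessandrini}. It fails for some multiply connected domains
\cite{HHN}, and for some curved metrics on the disc \cite{Freitas}.
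R.~Komendarczyk raised the corresponding question for membranes without
boundary.

\begin{problem}\label{pr:main}
On a given closed surface, is there a metric whose first nonconstant
eigenfunction has a contractible nodal line?
\end{problem}

He showed in \cite[Theorem 3.1]{Kom} that on every orientable surface the
nodal set can be a single circle bounding a disc. His proof attaches a small
copy of the surface to a generic sphere and lets it collapse. It draws on
J.~Takahashi's spectral convergence theorem for connected sums
\cite{Takahashi}, on generic properties and continuity of the spectrum
\cite{Uhlenbeck,BU}, and on a uniform extension theorem \cite{RT}. Since the
eigenfunctions are controlled only away from the collapsing part, a further
argument with Courant's theorem is needed there. M.~Mukherjee and S.~Saha
\cite{MS} removed the genericity assumptions and treated higher
eigenfunctions, starting from the convergence theorems of
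\cite{Takahashi,Kom}; see also \cite{MMS}. By a different method, S.~Lisi
\cite{Lisi} realized any dividing set as the nodal set of some eigenfunction.
His statement does not locate that eigenfunction in the spectrum. On the
sphere, Y.~Krauz \cite{Krauz} bounded its index by a constant times the number
of curves.

The work closest to ours is that of A.~Enciso and D.~Peralta-Salas \cite{EP},
who prescribe the first nodal set in dimensions $m\ge3$. Using ideas of
Y.~Colin de Verdi\`ere \cite{CdV}, they put a product metric on a collar of a
hypersurface, multiply the metric by $\varepsilon$ outside the collar, and
compare with the Neumann problem on the collar. We take this choice of metric
from them. Their analysis uses the fact that the energy outside the collar
carries the small factor $\varepsilon^{m/2-1}$, which is not small when $m=2$.
It proceeds through harmonic extensions, min-max estimates for a discontinuous
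metric, a second limit to smooth that metric, and Courant's theorem.

Our contribution is to notice that for surfaces all these steps can be
dropped, for two reasons. First, the lowest nonconstant Neumann mode of a long
cylinder is constant on each boundary circle. It therefore extends over the
rest of the surface with no energy at all, whatever the genus. Second, in
dimension two a conformal factor enters the eigenvalue equation only as a
coefficient of order zero. Elliptic estimates for one fixed metric therefore
apply everywhere, including the part that shrinks.

\subsection{Outline and terminology.}

Section~\ref{sec:contact} recalls what Problem~\ref{pr:main} means in contact
geometry. Section~\ref{sec:main} contains the whole proof and does not depend
on Section~\ref{sec:contact}. Two variants are given in
Section~\ref{sec:concl}.

Surfaces are smooth, closed and connected, and metrics are smooth. We write
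$\Delta_g=\delta d$ for the nonnegative Laplacian and $\lambda_1(g)$ for its
lowest positive eigenvalue. A {\it first eigenfunction} is a real
eigenfunction $f$ for $\lambda_1(g)$, and $\Xi(f)=f^{-1}(0)$ is its nodal set.
Apart from calculus and Fourier series, the proof uses two textbook facts
about a fixed Riemannian surface $(\Sigma,g)$.

\begin{itemize}
\item[(R)] {\it Rayleigh's principle.} If $u\in C^1(\Sigma)$ has mean zero,
then $\lambda_1(g)\int_\Sigma u^2\,dA_g\le\int_\Sigma|du|_g^2\,dA_g$.
\item[(E)] {\it Elliptic compactness.} A sequence of smooth functions with
$|u_n|\le1$ and $|\Delta_gu_n|\le1$ has a subsequence that converges in
$C^1(\Sigma)$.
\end{itemize}
For (E), the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT}, applied in
finitely many charts, bounds the sequence in $W^{2,4}(\Sigma)$. This space
embeds compactly in $C^1(\Sigma)$ \cite[Theorem 7.26]{GT}.

\section{Contact structures and nodal lines.}\label{sec:contact}

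The following link with contact geometry comes from \cite{Kom}. Let $\Sigma$
be oriented, and let $\Delta_gf=\lambda f$ with $\lambda>0$. On
$\Sigma\times\R$, with coordinate $s$ on the second factor, the form
$\alpha=f\,ds-\ast df$ satisfies
\[
 \alpha\wedge d\alpha=(\lambda f^2+|df|_g^2)\,dA_g\wedge ds .
\]
So $\alpha$ is a contact form exactly when $0$ is a regular value of $f$. In
that case $\partial_s$ preserves $\alpha$, and $\Sigma\times\{0\}$ is a convex
surface with dividing set $\{\alpha(\partial_s)=0\}=\Xi(f)$. Giroux's
criterion \cite{Giroux} says that a closed convex surface other than $S^2$ has
a tight neighborhood if and only if none of its dividing curves bounds a disc.
In positive genus, the first eigenfunctions constructed below therefore induce
overtwisted contact structures.

\section{Closed nodal lines on closed surfaces.}\label{sec:main}

We prove Komendarczyk's theorem in the following slightly stronger form.

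\begin{theorem}\label{th:main}
Every closed connected surface $\Sigma$ carries a smooth metric for which the
nodal set of the first eigenfunction is a single smoothly embedded circle
bounding a disc in $\Sigma$. For this metric $\lambda_1$ is simple, and $0$ is
a regular value of the first eigenfunction.
\end{theorem}

\subsection{Definition of the metrics $g_n$.}

Take a chart $z$ on $\Sigma$, with values in $\mathbb{C}$, whose image
contains the disc $|z|\le e^{\pi^2}$. Writing $z=e^{2\pi(t+i\theta)}$, we
obtain an embedded cylinder
\[
 C=\{(t,\theta):\ |t|\le\pi/2,\ \theta\in\R/\Z\}\subset\Sigma .
\]
The complement of its interior has two components $\Sigma_-$ and $\Sigma_+$,
attached along $t=-\pi/2$ and $t=\pi/2$. The component $\Sigma_-$ is a disc.

Fix a metric $g_0$ on $\Sigma$ equal to $dt^2+d\theta^2$ on $C$. Fix also a
smooth function $\rho$ with $\rho=1$ on $C$ and $0<\rho<1$ off $C$. Our
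metrics are
\[
 g_n=\rho^n g_0,\qquad n=1,2,\dots
\]
From now on, all integrals and norms refer to $g_0$. Because $\dim\Sigma=2$,
the metric $g_n$ has area element $\rho^n\,dA_{g_0}$, Laplacian
$\rho^{-n}\Delta_{g_0}$, and the same Dirichlet integral
$\int_\Sigma|du|^2$ as $g_0$.

The limit of the first eigenfunctions will be
\[
 \varphi=\begin{cases}\sin t&\text{on }C,\\ \pm1&\text{on }\Sigma_\pm.\end{cases}
\]
This function is of class $C^1$, and
\begin{equation}\label{eq:phi}
 \int_C\varphi=0,\qquad \int_\Sigma|d\varphi|^2=\int_C\varphi^2=\frac\pi2 .
\end{equation}
Wirtinger's inequality on the cylinder characterizes it up to a factor.

\begin{lemma}\label{le:wirtinger}
If $v\in C^1(\Sigma)$ satisfies $\int_Cv=0$ and
$\int_\Sigma|dv|^2\le\int_Cv^2$, then $v$ is a constant multiple of $\varphi$.
\end{lemma}

\begin{proof}
Expand $v|_C$ in the orthonormal Neumann basis of $C$, which consists of
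multiples of $\cos\bigl(j(t+\frac\pi2)\bigr)e^{2\pi ik\theta}$ with $j\ge0$
and $k\in\Z$. Call the coefficients $a_{jk}$. Then $a_{00}=0$, and Parseval's
identity gives
\[
 0\ \ge\ \int_\Sigma|dv|^2-\int_Cv^2
 =\int_{\Sigma\setminus C}|dv|^2
  +\sum_{(j,k)\ne(0,0)}(j^2+4\pi^2k^2-1)\,|a_{jk}|^2 .
\]
Every term on the right is nonnegative, so all of them vanish. The factor in
parentheses is zero only for $(j,k)=(1,0)$, so $v=c\sin t$ on $C$ for some
$c$. Also $dv=0$ off $C$. Since $\Sigma_\pm$ are connected and $v$ is
continuous, $v=\pm c$ on $\Sigma_\pm$.
\end{proof}

\subsection{$C^1$-convergence of eigenfunctions.}

\begin{theorem}\label{th:conv}
For each $n$ let $f_n$ be any first eigenfunction of $g_n$, scaled so that
$\max_\Sigma|f_n|=1$ and $\int_Cf_n\varphi\ge0$. Then $f_n\to\varphi$ in
$C^1(\Sigma)$.
\end{theorem}

\begin{proof}
Let $c_n$ be the mean of $\varphi$ with respect to $g_n$. By \eqref{eq:phi},
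\[
 \int_\Sigma\rho^n(\varphi-c_n)^2\ \ge\ \int_C(\varphi-c_n)^2\ \ge\
 \int_C\varphi^2=\int_\Sigma|d\varphi|^2 ,
\]
so (R) gives $\lambda_1(g_n)\le1$. The eigenvalue equation reads
\begin{equation}\label{eq:eigen}
 \Delta_{g_0}f_n=\lambda_1(g_n)\,\rho^nf_n .
\end{equation}
Hence $|\Delta_{g_0}f_n|\le1$. By (E) for the fixed metric $g_0$, every
subsequence of $(f_n)$ has a further subsequence converging in $C^1(\Sigma)$.
It suffices to show that any such limit $v$ equals $\varphi$.

Integrating \eqref{eq:eigen} against $1$ and against $f_n$ gives
\[
 \int_\Sigma\rho^nf_n=0,\qquad \int_\Sigma|df_n|^2\le\int_\Sigma\rho^nf_n^2 .
\]
The functions $\rho^n\le 1$ tend pointwise to the indicator function of $C$.
By dominated convergence, $\int_Cv=0$ and $\int_\Sigma|dv|^2\le\int_Cv^2$.
Lemma~\ref{le:wirtinger} gives $v=c\varphi$, and the scaling of $f_n$ forces
$c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}.}

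We show that $g_n$ has the stated properties for all large $n$. By
Theorem~\ref{th:conv}, for large $n$,
\[
 |f_n-\varphi|<\tfrac12\ \text{ on }\Sigma,\qquad
 |\partial_tf_n-\cos t|<\tfrac12\ \text{ on }C .
\]
Outside the band $\{|t|<\pi/6\}\subset C$ we have $|\varphi|\ge\frac12$, so
there $f_n$ is nonzero and has the sign of $\varphi$. On the closed band,
$\partial_tf_n>\frac{\sqrt3}2-\frac12>0$. Thus on each segment
$\theta=\text{const}$ of the band, $f_n$ increases from a negative to a
positive value and has exactly one zero $t=h(\theta)$. The function $h$ is
smooth by the implicit function theorem. Therefore $0$ is a regular value of
$f_n$, and
\begin{equation}\label{eq:graph}
 \Xi(f_n)=\{(h(\theta),\theta):\theta\in\R/\Z\},\qquad |h|<\pi/6 .
\end{equation}
This is a single embedded circle. It bounds the disc
$\Sigma_-\cup\{t\le h(\theta)\}$, which in the chart $z$ is star-shaped
about $0$.

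Finally, fix $p\in\Sigma_+$. If $\lambda_1(g_n)$ were multiple for infinitely
many $n$, then for these $n$ we could choose $f_n$ with $f_n(p)=0$. This
contradicts $f_n(p)\to\varphi(p)=1$. \qed

\section{Conclusions.}\label{sec:concl}

The proof leaves $g_0$ free off $C$, and it uses that $\Sigma_-$ is a disc
only to identify the region bounded by \eqref{eq:graph}. This gives two
variants. The second is the two-dimensional case of the theorem of \cite{EP}
on connected separating hypersurfaces.

\begin{corollary}
Let $\Sigma$ be a closed connected surface.
\begin{itemize}
\item[(i)] The metric in Theorem~\ref{th:main} can be chosen in any given
conformal class.
\item[(ii)] Every smoothly embedded circle $\gamma$ that separates $\Sigma$ is
the nodal set of the first eigenfunction of some metric with simple
$\lambda_1$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Take for $z$ a suitably rescaled isothermal coordinate of the class. Since
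$dt^2+d\theta^2=|dz|^2/(2\pi|z|)^2$, we can choose $g_0$ in the class, and
then every $g_n$ lies in it.

(ii) Take for $C$ a tubular neighborhood of $\gamma$ with $\gamma=\{t=0\}$.
The same proof gives a metric $g_n$ with simple $\lambda_1$ and nodal set
\eqref{eq:graph}. Choose $\beta\in C_c^\infty(-\frac\pi2,\frac\pi2)$ with
$\beta(0)=1$ and $|\beta'|\le1$. Since $|h|<1$, the map
$\Phi(t,\theta)=(t+\beta(t)h(\theta),\theta)$, extended by the identity, is a
diffeomorphism of $\Sigma$. It takes $\gamma$ onto $\Xi(f_n)$, so the first
eigenfunction $f_n\circ\Phi$ of $\Phi^*g_n$ has nodal set $\gamma$.
\end{proof}

Our argument does not give (i) and (ii) at once. It needs a long flat
cylinder, and a fixed conformal class need not contain one around a
noncontractible curve. In dimensions at least three the two requirements can
be combined up to a small deformation of the hypersurface, by a theorem of
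A.~Enciso, D.~Peralta-Salas and S.~Steinerberger \cite{EPS}. They ask whether
this holds for surfaces. The following weaker form of their question is not
decided here.

\begin{problem}
Given a separating circle $\gamma\subset\Sigma$, does every conformal class
contain a metric with a first eigenfunction whose nodal set is isotopic to
$\gamma$?
\end{problem}

\end{document}
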